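\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathbf M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\it Definition:\/} }{\par\medskip}

\begin{document}

\title[Szeg\H{o}--Widom Asymptotics for Discrete Orthogonal Polynomials]
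{Szeg\H{o}--Widom Asymptotics for Discrete Orthogonal Polynomials with respect to Non-Analytic and Singular Varying Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the large $N$ asymptotics of the polynomials orthogonal on $\frac1N\Z$ with weight $e^{-NV(x)}$, and of their norms and recurrence coefficients, for continuous $V$ whose constrained equilibrium density $\rho$ has finitely many bands and satisfies a Szeg\H{o} condition for $\rho(1-\rho)$. This removes both the analyticity and the regularity assumption from the leading order formulae of Bleher and Liechty. We show that the logarithm in the Szeg\H{o} condition cannot be replaced by any function of slower growth, even for $C^\infty$ potentials. The proof uses Lagrange interpolation and weak convergence, and it requires no local parametrices.
\end{abstract}

\maketitle

\section{Introduction}

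Let $N$ be a positive integer, and put
\begin{equation}\label{in1}
L_N=\tfrac1N\Z,\qquad w_N(x)=e^{-NV(x)},
\end{equation}
where $V:\R\to\R$ is continuous and
\begin{equation}\label{in2}
\frac{V(x)}{\log(x^2+1)}\to+\infty\quad\text{as }|x|\to\infty .
\end{equation}
The monic orthogonal polynomials $P_n$, their norms $h_n$, and their recurrence coefficients $b_n,\ga_n$ are defined by
\begin{gather}
\sum_{x\in L_N}P_m(x)P_n(x)w_N(x)=h_n\de_{mn},\label{in3}\\
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+\ga_n^2P_{n-1}(x).\label{in4}
\end{gather}

Bleher and Liechty \cite{BL} determined the asymptotics of $h_N$, $h_{N-1}$, $\ga_N$, $b_{N-1}$ and $P_N$ under two assumptions. The first is that $V$ is analytic in a strip. The second is that the equilibrium measure is regular: its density $\rho$ stays strictly between the constraints $0$ and $1$ inside the bands, it meets them like a square root at the band ends, and the variational inequalities are strict elsewhere. We prove that their leading order formulae hold without either assumption, provided that there are finitely many bands and $\log[\rho(1-\rho)]$ is integrable with respect to the harmonic measure of the bands. This covers all of their analytic potentials, however singular the equilibrium measure is. It also covers potentials which are not differentiable, and densities which are merely measurable.

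The following works are closest to ours.
\begin{enumerate}
\item Besides \cite{BL}, there is the monograph \cite{BKMM} of Baik, Kriecherbauer, McLaughlin, and Miller on finite lattices, which also assumes analyticity and regularity. The recent expansions of Borot, Gorin, and Guionnet \cite{BGG} for discrete $\be$-ensembles are likewise proved under an off-criticality assumption.
\item Liechty \cite{Lie} analyzed a particular singular case, the discrete Gaussian weight at the moment when $\rho$ touches the upper constraint.
\item For weights on the real line, where there is no upper constraint, Deift, Kriecherbauer, McLaughlin, Venakides, and Zhou \cite{DKMVZ} treated analytic potentials, including singular ones. McLaughlin and Miller \cite{MM} treated regular potentials with two Lipschitz derivatives.
\item For weights on a single interval, Totik \cite[Theorem 14.4]{Tot} proved strong asymptotics for equilibrium densities lying between two powers of the distance to the endpoints. Denisov and Yattselev \cite{DY} extended his theorem to varying Szeg\H{o} factors and to moving or collapsing intervals.
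\end{enumerate}
We know of no earlier strong asymptotics for a general class of non-analytic, or of singular, discrete varying weights.

Our argument has three steps. First, Lagrange interpolation at well chosen lattice points bounds $P_n$ and its Cauchy transform near the bands, up to a factor which is independent of $N$ and has an integrable logarithm. Second, rescaling at almost every point of a band shows that the jump condition of the model Riemann--Hilbert problem (RHP) holds in the sense of weak convergence. Third, an outer function absorbs the factor lost in the first step, and Cauchy's formula gives the asymptotics.

Several of the tools have a history. Discretization of potentials and interpolation estimates for discrete norms go back to Totik \cite{Tot} and Rakhmanov \cite{Rak}. The symmetry between $\rho$ and $1-\rho$ reflects the particle--hole duality of \cite{Bor,BKMM}. Rescaling to entire functions of exponential type is an idea of Lubinsky \cite{Lub}, and outer functions are the classical tool of Szeg\H{o} and Widom \cite{Wid}. To obtain uniform asymptotics in the bands we use a local version of the $\bar\partial$ method of \cite{MM}.

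\section{Equilibrium Measure}

Let $\sigma$ be the Lebesgue measure. Among probability measures $\nu\le\sigma$, the energy
\[
\iint\log\frac1{|x-y|}\,d\nu(x)d\nu(y)+\int V\,d\nu
\]
has a unique minimizer $d\nu_0=\rho\,dx$, and its support is compact; see \cite{DS}. Put
\begin{equation}\label{eq1}
L(z)=\int\log|z-t|\,\rho(t)\,dt,\qquad \Phi(x)=2L(x)-V(x)-l .
\end{equation}
The minimizer is characterized by the existence of a constant $l$ for which
\begin{equation}\label{eq2}
\Phi\ge0\ \text{ on }\supp\nu_0,\qquad \Phi\le0\ \text{ on }\supp(\sigma-\nu_0).
\end{equation}

\begin{defin}
A continuous potential $V$ satisfying \eqref{in2} is of {\it Szeg\H{o} class} if there is a set
\[
E=\bigcup_{j=1}^q[\al_j,\be_j],\qquad \al_1<\be_1<\dots<\al_q<\be_q,
\]
with the following two properties.
\begin{enumerate}
\item[(i)] On each component of $\R\setminus E$, either $\Phi<0$ a.e.\ or $\Phi>0$ a.e.
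\item[(ii)] With $R(x)=\prod_j(x-\al_j)(x-\be_j)$,
\begin{equation}\label{szego}
\int_E\log\big[\rho(x)(1-\rho(x))\big]\frac{dx}{\sqrt{|R(x)|}}>-\infty .
\end{equation}
\end{enumerate}
The intervals $[\al_j,\be_j]$ are the {\it bands}. A component of $\R\setminus E$ is a {\it void} in the first case of (i), and a {\it saturated region} in the second.
\end{defin}

By \eqref{eq2} and continuity, $\Phi=0$ on $E$. On voids, $\Phi\le0$ and $\rho=0$ a.e. On saturated regions, $\Phi\ge0$ and $\rho=1$ a.e. The two unbounded components are voids.

Conversely, take any measurable probability density $\rho\le1$ which satisfies \eqref{szego} and equals $0$ or $1$ on each component of $\R\setminus E$. It is the equilibrium density of the Szeg\H{o} class potential $V=2L-\Phi$, where $\Phi$ is any continuous function with the right signs and growth. Thus the definition imposes no smoothness on $\rho$. The next proposition gives examples described in terms of $V$.

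\begin{prop}\label{examples}
{\rm (a)} Suppose, as in \cite{BL}, that $V$ is analytic in a strip around $\R$, in which $\Re V(z)/\log(|z|^2+1)\to+\infty$. Then $V$ is of Szeg\H{o} class, whether or not $\nu_0$ is regular.

{\rm (b)} If $V\in C^{2,\theta}_{\rm loc}(\R)$, $0<\theta<1$, satisfies \eqref{in2}, then $V(sx)/s$ is of Szeg\H{o} class for a.e.\ $s>0$.
\end{prop}

\begin{proof}
(a) We use the theorem of Kuijlaars \cite{Kui} in the form \cite[Theorem 2.1]{BL}. It states that $\rho$ is continuous and that $I^\pm=\{\pm\Phi>0\}$ are finite unions of open intervals. It also states that $\pi\rho=\sqrt{q_1^+}$ off $\overline{I^+}$ and $\pi(1-\rho)=\sqrt{q_2^+}$ off $\overline{I^-}$, with $q_1,q_2$ real analytic on these sets.

Let $E$ be the set $\{\Phi=0\}$ with its finitely many isolated points removed. Property (i) follows from the continuity of $\rho$. The function $q_1$ cannot vanish identically on a component of its domain, because that component is either $\R$ or has an endpoint at which $\rho=1$. Similarly, $q_2$ cannot vanish identically on a component of its domain. Hence $\rho(1-\rho)$ has finitely many zeros on $E$, each of finite order, and \eqref{szego} holds.

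(b) Colombo and Figalli \cite{CF} proved the following for the constrained problem with potential $V(sx)/s$ on $[-m/s,m/s]$. For a.e.\ $s\in(0,2m)$, the set $\{0<\rho<1\}$ is a finite union of intervals with closure $\{\Phi=0\}$, and at each of their endpoints $\rho$ or $1-\rho$ vanishes like a square root. Inside these intervals $\rho$ is continuous (property (4) in Section \ref{gfun}), so (i) and (ii) follow. For a given $s$ and large $m$, this problem has the same solution as the problem on $\R$. It remains to take the union of the exceptional sets over the integers $m$.
\end{proof}

\section{The $g$-function}\label{gfun}

Using the principal branch of the logarithm, set
\begin{equation}\label{g1}
g(z)=\int\log(z-t)\rho(t)\,dt,\qquad \phi(x)=\int_x^\infty\rho(t)\,dt .
\end{equation}
For $1\le j<q$, let $\Om_j=2\pi\phi(\al_{j+1})$ if $(\be_j,\al_{j+1})$ is a void, and $\Om_j=2\pi\phi(\al_{j+1})+2\pi\al_{j+1}$ if it is saturated. Subscripts $\pm$ denote boundary values from the upper and lower half-planes.

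\medskip\noindent{\bf Properties of $g(z)$:}
\begin{enumerate}
\item We have $\Re g=L$ and $g_\pm=L\pm i\pi\phi$. On $(\be_j,\al_{j+1})$, the function $2\pi\phi(x)$ equals $\Om_j$ in the void case and $\Om_j-2\pi x$ in the saturated case.
\item For $\tau>0$, the derivative $\partial_\tau L(x+i\tau)$ is $\pi$ times the Poisson integral of $\rho$. In particular,
\begin{equation}\label{g2}
0\le\partial_\tau L(x+i\tau)\le\pi .
\end{equation}
\item For a.e.\ $x$ there is $\lambda(x)\in\R$ such that, as $N\to\infty$,
\begin{align}
N\big[g(x+\zeta/N)-g_+(x)\big]&\to\big(\lambda(x)-i\pi\rho(x)\big)\zeta,\label{g3}\\
N\big[L(x+\zeta/N)-L(x)\big]&\to\lambda(x)\Re\zeta+\pi\rho(x)|\Im\zeta| .\label{g4}
\end{align}
Here \eqref{g3} holds locally uniformly in $\Im\zeta>0$ and, with $g_+$ in place of $g$, locally uniformly in $\R$. The limit \eqref{g4} is locally uniform in $\C$.

Indeed, the Cauchy integral $g'$ has a nontangential limit $\lambda-i\pi\rho$ a.e., which gives \eqref{g3} for $\Im\zeta>0$. Then \eqref{g2} and $L(\bar z)=L(z)$ give \eqref{g4}. Together with $\phi'=-\rho$ a.e., this gives \eqref{g3} on $\R$.
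\item If $\Phi=0$ and $V\in C^{1,\theta}$ on an open interval, then $\rho$ has a continuous version there. Indeed, the harmonic function $L$ has $C^{1,\theta}$ boundary values on the interval, so its gradient is continuous up to it.
\end{enumerate}

\section{Main Results}

Put $\Om_{j,N}=N\Om_j$ if $(\be_j,\al_{j+1})$ is a void, and $\Om_{j,N}=N\Om_j+\pi$ if it is saturated. Let $d(z)$ be the distance from $z$ to the set of band endpoints, and let $\sigma_3=\operatorname{diag}(1,-1)$. The model RHP asks for a matrix $\M=(M_{ik})$, analytic in $\overline\C\setminus[\al_1,\be_q]$, such that
\begin{gather}
\M_+=\M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{ on }(\al_j,\be_j),\qquad
\M_+=\M_-e^{-i\Om_{j,N}\sigma_3}\ \text{ on }(\be_j,\al_{j+1}),\label{m1}\\
\M(z)={\mathbf I}+\frac{\M_1}z+\frac{\M_2}{z^2}+\cdots\ \text{ as }z\to\infty,\qquad
|\M(z)|\le C\big(1+d(z)^{-1/4}\big).\label{m2}
\end{gather}
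For arbitrary real phases this problem has a unique solution, and $\det\M=1$. The solution is given in terms of Riemann theta functions in \cite{DKMVZ}; see also \cite[Section 9]{BL}. The formula shows that $C$ does not depend on the phases, and that $\M$ and $\M_\pm$ are jointly continuous in $z$ and the phases, away from the endpoints. We write $m_{ik}$ for the entries of $\M_1$.

In Theorems \ref{coeff}--\ref{satreg}, $V$ is any potential of Szeg\H{o} class and $N\to\infty$.

\begin{theo}\label{coeff}(Norms and recurrence coefficients) We have
\begin{gather}
h_N=-2\pi iNe^{Nl}m_{12}\,\big(1+o(1)\big),\qquad
h_{N-1}=-\frac{2\pi iNe^{Nl}}{m_{21}}\,\big(1+o(1)\big),\label{r1}\\
\ga_N^2=m_{12}m_{21}+o(1),\qquad
b_{N-1}=\frac{[\M_2]_{21}}{m_{21}}-m_{11}+o(1).\label{r2}
\end{gather}
\end{theo}

The matrix $\M$ is the one used in \cite{BL}, so the leading terms are the theta function expressions of \cite[Theorem 4.1]{BL}. For $q=1$ they read $h_N\sim\frac\pi2(\be_1-\al_1)Ne^{Nl}$, $\ga_N\to\frac14(\be_1-\al_1)$, and $b_{N-1}\to\frac12(\al_1+\be_1)$.

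\begin{theo}\label{voids}($P_N$ in voids and off the real line)
Uniformly on compact subsets of $\C\setminus\supp\nu_0$,
\begin{equation}
P_N(z)=e^{Ng(z)}\big[M_{11}(z)+o(1)\big].
\end{equation}
\end{theo}

\begin{theo}\label{bands}($P_N$ in bands)
Let $K$ be a compact subset of the interior of $E$, and define $\mathcal E_N$ on $K$ by
\begin{equation}
P_N(x)=e^{\frac N2(V(x)+l)}\Big[2\Re\big(e^{iN\pi\phi(x)}M_{11+}(x)\big)+\mathcal E_N(x)\Big].
\end{equation}

{\rm (a)} We have $\frac1N\sum_{x\in K\cap L_N}\mathcal E_N(x)^2\to0$.

{\rm (b)} If $V\in C^{1,\theta}$ near $K$ for some $\theta\in(0,1)$, and $0<\rho<1$ on $K$, then $\mathcal E_N\to0$ uniformly on $K$.
\end{theo}

\begin{theo}\label{satreg}($P_N$ in saturated regions)
Let $K\subset(\be_j,\al_{j+1})$ be a compact set on which $\Phi>0$. There is $\ep>0$ such that, uniformly on $K$,
\begin{equation}
P_N(x)=e^{NL(x)}\Big[2\sin(N\pi x)\Big(\Im\big(e^{iN\Om_j/2}M_{11+}(x)\big)+o(1)\Big)+O(e^{-\ep N})\Big].
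\end{equation}
\end{theo}

The last theorem shows that neither the integrability required in \eqref{szego} nor the error term in \eqref{r1} can be improved.

\begin{theo}\label{sharp}(Sharpness)
{\rm (a)} Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Psi(t)=o(t)$ as $t\to\infty$. There is a $C^\infty$ potential satisfying \eqref{in2} and {\rm (i)} with $E=[-2,2]$, such that $0<\rho\le\frac34$ on $(-2,2)\setminus\{0\}$ and
\[
\int_E\Psi\Big(\log\frac1{\rho(1-\rho)}\Big)\frac{dx}{\sqrt{|R|}}<\infty,
\qquad\text{but}\qquad \limsup_{N\to\infty}\frac{h_N}{Ne^{Nl}}=\infty .
\]

{\rm (b)} For every positive sequence $\ep_N\to0$ there is a $C^\infty$ potential of Szeg\H{o} class, with $E=[-2,2]$, such that $h_N\ge2\pi Ne^{Nl}(1+\ep_N)$ for all large $N$.
\end{theo}

\begin{rem}
For analytic $V$ with a regular equilibrium measure, \cite{BL} gives the error $O(N^{-1})$ and also Airy asymptotics at the band ends. We make no statement at the band ends, where our hypotheses allow much more general behavior. Theorem \ref{sharp}(a) says that \eqref{szego} is optimal among conditions of its form. We do not claim that it is necessary for each individual potential.
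\end{rem}

Sections \ref{IP} and \ref{weak} contain the first two steps of the proof. Section \ref{model} records two identities for $\M$, and Section \ref{red} carries out the third step. The theorems are proved in Sections \ref{proofs} and \ref{proofsharp}.

\section{Interpolation Estimates}\label{IP}

In Sections \ref{IP}--\ref{proofs} we replace $V$ by $V+l$, so that $l=0$. The degree $n$ is $N$ or $N-1$, and $N$ is large. The letter $y$ always denotes a point of $L_N$, and the {\it cell} of $y$ is the interval of length $1/N$ centered at $y$. The endpoints of cells are called {\it half-lattice points}. Constants $C,c>0$ do not depend on $N$. We write
\[
\jp s=1+N|s|,\qquad \de_Z(z)=\min\{1,N\dist(z,Z)\},\qquad \de(z)=\de_{L_N}(z).
\]

Let $p_n=P_n/\sqrt{h_n}$ and $\mathcal C_n(z)=\sum_yp_n(y)w_N(y)/(z-y)$. Our unknowns are
\begin{equation}\label{AB}
A(z)=\sqrt N\,p_n(z)e^{-Ng(z)},\qquad B(z)=-\frac{\mathcal C_n(z)e^{Ng(z)}}{2\pi i\sqrt N}.
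\end{equation}
Up to normalization, they form one row of the solution of the Interpolation Problem of \cite{BoB,BKMM,BL}. They satisfy $A(\bar z)=\overline{A(z)}$ and $B(\bar z)=-\overline{B(z)}$. Put
\[
u(y)=\sqrt N\,p_n(y)w_N(y)^{1/2},\qquad U(x)=\sum_y\frac{|u(y)|}{\jp{x-y}^2}.
\]
Since $\frac1N\sum u(y)^2=1$, we have
\begin{equation}\label{U}
\|U\|_{L^2(\R)}\le C,\qquad 0<U\le C\sqrt N,\qquad U(x')\le\jp{x-x'}^2U(x).
\end{equation}
For a function $0\le\varrho\le1$ and $x\in E$, define
\[
D_\varrho(x)=\sup_{x\in I\subset E}\frac{|I|}{\int_I\varrho\,dt},
\]
where $I$ runs over intervals. Let $D=D_{\rho(1-\rho)}$, so that $1\le D_\rho,D_{1-\rho}\le D$.

\begin{lem}\label{logD}
We have $\int_E\log D(x)\,d(x)^{-1/2}dx<\infty$.
\end{lem}

\begin{proof}
Let $f=|\log[\rho(1-\rho)]|^{1/2}$ on $E$ and $f=0$ elsewhere. Let $f^*$ be its Hardy--Littlewood maximal function. If $x\in I\subset E$, then $f\le2f^*(x)$ on at least half of $I$. Hence $\log D\le\log2+4(f^*)^2$. For each endpoint $x_0$, the maximal operator is bounded on $L^2(|x-x_0|^{-1/2}dx)$ by \cite{Muc}, and $f$ belongs to this space by \eqref{szego}.
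\end{proof}

The rest of this section uses only property (i) and the fact that $0<\rho<1$ a.e.\ on $E$. For a finite set $Z\subset L_N$ put
\[
Q_Z(z)=\prod_{y\in Z}(z-y),\qquad f_Z(z)=|Q_Z(z^*)|e^{-NL(z^*)},
\]
where $z^*=\Re z+i\max\{|\Im z|,1/N\}$.

\begin{lem}\label{nodes}
For every finite $Z\subset L_N$ we have, with absolute constants,
\begin{equation}\label{Q}
|Q_Z(z)|e^{-NL(z)}\asymp\de_Z(z)f_Z(z),\qquad |Q_Z'(y)|e^{-NL(y)}\asymp Nf_Z(y)\quad(y\in Z).
\end{equation}
Moreover, there is a set $Z$ with $\Phi\ge0$ on $Z$ and $\Phi\le0$ on $L_N\setminus Z$, such that
\begin{gather}
\big|\#\big(Z\cap(x,\infty)\big)-N\phi(x)\big|\le C_1\qquad(x\in\R),\label{disc}\\
f_Z(z)\le C\jp{z-z'}^{\kappa_0}f_Z(z')\qquad(z,z'\in\C).\label{harn}
\end{gather}
The constants $C_1,\kappa_0,C$ depend only on $q$.
\end{lem}

\begin{proof}
The first relation in \eqref{Q} is an equality when $|\Im z|\ge1/N$. Otherwise $N|L(z)-L(z^*)|\le\pi$ by \eqref{g2}, and
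\[
\big(1+(N|\Re z-y|)^{-2}\big)^{-1/2}\le\frac{|z-y|}{|z^*-y|}\le1 .
\]
So the product of these ratios over all $y\in Z$ except the one nearest to $z$ is bounded below. The remaining ratio is comparable to $\de_Z(z)$. Letting $z\to y$ gives the second relation.

The function $\lfloor N\phi\rfloor$ drops by $0$ or $1$ between the two ends of each cell. Put $y$ in $Z$ when it drops by $1$. Then $y\in Z$ if its cell lies in a saturated region, and $y\notin Z$ if its cell lies in a void. After changing at most $2q$ points, $Z$ contains all lattice points of the saturated regions and none of the voids. This gives the signs of $\Phi$ and \eqref{disc}.

In the upper half-plane, the imaginary part of $H=\sum_{y\in Z}\log(z-y)-Ng(z)$ is the Poisson integral of $\pi[\#(Z\cap(x,\infty))-N\phi(x)]$. It is therefore bounded, and $|H'(z)|\le C/\Im z$. Integrate $H'$ from $z^*$ to $z'^*$ along the path that rises by $|z-z'|$, crosses over, and descends. Since $\log f_Z(z)=\Re H(z^*)$, we get \eqref{harn}.
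\end{proof}

\begin{prop}\label{apriori}
There are constants $C,\kappa$ such that for all large $N$, all $x\in E$, and all $z\in\C$,
\begin{equation}\label{ap}
|A(z)|\le CD_{1-\rho}(x)^\kappa\jp{z-x}^\kappa U(x),\qquad
\de(z)|B(z)|\le CD_\rho(x)^\kappa\jp{z-x}^\kappa U(x).
\end{equation}
\end{prop}

\begin{proof}
Take $Z$ from Lemma \ref{nodes}. Fix an integer $k\ge\max\{\kappa_0+2,C_1+1\}$ and let $\kappa=2k$.

There is an interval $I$, with $x\in I\subset E$, such that
\[
N|I|\le CD_{1-\rho}(x),\qquad N\int_I(1-\rho)\,dt\ge k+2C_1+1 .
\]
This follows from the definition of $D_{1-\rho}$, unless the required length exceeds that of the band. In that case the whole band will do, once $N$ exceeds a bound independent of $x$. By \eqref{disc}, $I$ contains $k$ points $y_1,\dots,y_k$ of $L_N\setminus Z$. Let $Z'=Z\cup\{y_1,\dots,y_k\}$. Using \eqref{harn}, the relation $N|z^*-y_i|\asymp\jp{z-y_i}$, and the inequality $\jp{s+s'}\le\jp s\jp{s'}$, we find
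\begin{equation}\label{ratio}
\frac{f_{Z'}(z)}{f_{Z'}(y)}\le C\jp{z-y}^{\kappa_0}\prod_{i=1}^k\frac{\jp{z-y_i}}{\jp{y-y_i}}
\le CD_{1-\rho}(x)^\kappa\,\frac{\jp{z-x}^\kappa}{\jp{y-x}^2}.
\end{equation}
Since $\#Z'\ge N+1$, Lagrange's formula gives
\[
p_n(z)=\sum_{y\in Z'}\frac{p_n(y)Q_{Z'}(z)}{Q_{Z'}'(y)(z-y)} .
\]
On $Z'$ we have $\Phi\ge0$, so $\sqrt N|p_n(y)|e^{-NL(y)}\le|u(y)|$. Also $\de_{Z'}(z)\le N|z-y|$. Hence \eqref{Q} yields
\[
|A(z)|\le C\sum_{y\in Z'}|u(y)|\frac{f_{Z'}(z)}{f_{Z'}(y)},
\]
and \eqref{ratio} proves the first estimate.

For the second, choose in the same way $k$ points of $Z\cap E$ within distance $CD_\rho(x)/N$ of $x$. Remove them from $Z$ to obtain $Z''$. Then $f_{Z''}(y)/f_{Z''}(z)$ obeys the bound \eqref{ratio} with $D_\rho$ in place of $D_{1-\rho}$. Since $\#Z''\le n$, the quotient $(Q_{Z''}(z)-Q_{Z''}(y))/(z-y)$ is a polynomial in $y$ of degree less than $n$. By orthogonality,
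\[
Q_{Z''}(z)\,\mathcal C_n(z)=\sum_{y\notin Z''}\frac{p_n(y)w_N(y)Q_{Z''}(y)}{z-y}.
\]
For $y\notin Z''$ we have $\Phi(y)\le0$, so the numerator is at most $CN^{-1/2}|u(y)|f_{Z''}(y)$ in modulus. Both $\de_{Z''}(z)$ and $N|z-y|$ are at least $\de(z)$, and one of them is at least $\frac12$. Thus $\de(z)\le2\de_{Z''}(z)N|z-y|$, and \eqref{Q} yields
\[
\de(z)|B(z)|\le C\sum_{y\notin Z''}|u(y)|\frac{f_{Z''}(y)}{f_{Z''}(z)} .
\]
This proves the second estimate.
\end{proof}

\section{Weak Limits on the Bands}\label{weak}

Put $v(y)=u(y)e^{-iN\pi\phi(y)}$. At lattice points $y\in E$, where $\Phi=0$, the definitions give
\begin{equation}\label{values}
A_+(y)=v(y),\qquad \big[(1-e^{2\pi iNz})B(z)\big]_+\Big|_{z=y}=\overline{v(y)} .
\end{equation}
Let $v_N$ be the function equal to $v(y)$ on the cell of $y$. Then $\|v_N\|_{L^2(\R)}=1$. For $0<\eta<1$ let
\[
G_\eta=\{x\in E: D(x)\le1/\eta\}.
\]
By Lemma \ref{logD}, these sets exhaust $E$ up to a null set as $\eta\to0$. By Lebesgue's differentiation theorem, $\eta\le\rho\le1-\eta$ a.e.\ on $G_\eta$.

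\begin{prop}\label{sampling}
The functions $A(x+i/N)-v_N(x)$ and $B(x+i/N)-\overline{v_N(x)}$ tend to zero weakly in $L^2(G_\eta)$.
\end{prop}

\begin{proof}
Choose a Schwartz function $\Lambda$ such that $\widehat\Lambda(\xi)=\int\Lambda(s)e^{i\xi s}ds$ is supported in $(-\pi\eta,2\pi-\pi\eta)$ and equals $e^{-\xi}$ near $[0,2\pi(1-\eta)]$. Suppose that $f$ is entire and that, for some $0\le\varrho\le1-\eta$,
\begin{equation}\label{PW}
|f(\zeta)|\le C(1+|\zeta|)^\kappa e^{\pi\varrho(|\Im\zeta|-\Im\zeta)} .
\end{equation}
We claim that
\begin{equation}\label{samp}
f(i)=\sum_{s\in s_0+\Z}f(s)\Lambda(s)\qquad\text{for every }s_0\in\R .
\end{equation}
For $f(\zeta)=e^{i\xi\zeta}$ with $\xi$ near $[0,2\pi(1-\eta)]$, this is the Poisson summation formula, and the series converges with all its $\xi$-derivatives. By the Paley--Wiener--Schwartz theorem, a general $f$ is obtained by applying to $e^{i\xi\zeta}$ a distribution in $\xi$ supported in $[0,2\pi\varrho]$. This proves \eqref{samp}.

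Fix $x\in G_\eta$ in the interior of $E$ at which \eqref{g3} and \eqref{g4} hold and $\eta\le\rho(x)\le1-\eta$. With $z=x+\zeta/N$ and $\omega(\zeta)=Ng_+(x)+(\lambda(x)-i\pi\rho(x))\zeta$, define the entire functions
\[
f_N(\zeta)=\frac{\sqrt Np_n(z)e^{-\omega(\zeta)}}{U(x)},\qquad
\tilde f_N(\zeta)=-\frac{(1-e^{2\pi iNz})\,\mathcal C_n(z)e^{\omega(\zeta)}}{2\pi i\sqrt N\,U(x)} .
\]
Note that $|1-e^{2\pi iNz}|\le C\de(z)e^{\pi(|\Im\zeta|-\Im\zeta)}$. By \eqref{ap} and \eqref{g4}, both sequences are locally bounded. Their limit points satisfy \eqref{PW} with $\varrho=\rho(x)$ and $\varrho=1-\rho(x)$, respectively.

By \eqref{g3} and \eqref{values},
\[
f_N(i)=\frac{A(x+i/N)}{U(x)}+o(1),\qquad f_N(s)=\frac{v(y)}{U(x)}+o(1)\quad\text{for bounded } s=N(y-x).
\]
In addition, $|v(y)|\le(1+|s|)^2U(x)$ for all $y$. Every subsequence has a further subsequence along which $f_N$ converges and $Nx$ converges modulo $1$. Applying \eqref{samp} to the limit, we conclude that
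\begin{equation}\label{sA}
\Big|A(x+i/N)-\sum_yv(y)\Lambda\big(N(y-x)\big)\Big|=\epsilon_N(x)U(x),\qquad\epsilon_N(x)\to0 .
\end{equation}
The same reasoning applies to $\tilde f_N$. After division by $1-e^{-2\pi}e^{2\pi iNx}$, it gives \eqref{sA} with $A,v,\Lambda$ replaced by $B,\bar v,\tilde\Lambda$, where
\[
\tilde\Lambda(s)=\frac{\Lambda(s)}{1-e^{-2\pi}e^{-2\pi is}},\qquad
\int\tilde\Lambda\,ds=\sum_{m\ge0}e^{-2\pi m}\widehat\Lambda(-2\pi m)=1=\int\Lambda\,ds .
\]
By \eqref{ap}, $\epsilon_N$ is uniformly bounded on $G_\eta$. For $\psi\in L^2(G_\eta)$, dominated convergence gives $\int|\psi|\epsilon_NU\,dx\le C\|\psi\epsilon_N\|_2\to0$.

It remains to compare the sum in \eqref{sA} with $v_N$. The function $\Lambda-\mathbf 1_{[-1/2,1/2]}$ has integral zero, so it has a rapidly decreasing primitive $\Lambda_1$. Then
\[
\sum_yv(y)\Lambda\big(N(y-x)\big)-v_N(x)=-\frac1N\frac{d}{dx}\sum_yv(y)\Lambda_1\big(N(y-x)\big).
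\]
The left side and the sum on the right are both $O(U(x))$. Hence the left side is bounded in $L^2(\R)$ and tends to zero as a distribution, so it tends to zero weakly. The same holds for $\tilde\Lambda$.
\end{proof}

\section{Model RHP}\label{model}

Uniqueness for \eqref{m1}--\eqref{m2} gives $\M(z)=\sigma_3\overline{\M(\bar z)}\sigma_3$. On the bands we therefore have
\begin{equation}\label{sym}
M_{k2+}=M_{k1-},\qquad M_{k2-}=-M_{k1+},\qquad M_{k1-}=(-1)^{k-1}\overline{M_{k1+}}\qquad(k=1,2).
\end{equation}
The product $M_{k1}M_{k2}$ is analytic off $E$ and is $O(d^{-1/2})$ at the endpoints. Its additive jump on $E$ is $2(-1)^{k-1}|M_{k1+}|^2$. At infinity it behaves like $m_{12}/z$ for $k=1$, and like $m_{21}/z$ for $k=2$. Writing it as the Cauchy integral of its jump, we obtain
\begin{equation}\label{mu}
\mu:=-2\pi i\,m_{12}=2\int_E|M_{11+}|^2dx,\qquad
\mu':=-\frac{m_{21}}{2\pi i}=\frac1{2\pi^2}\int_E|M_{21+}|^2dx .
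\end{equation}
Both numbers are positive, by \eqref{sym} and $\det\M=1$. They depend continuously on the phases, which range over a torus. Hence they are bounded above and below independently of $N$.

\section{Reduction to the Model RHP}\label{red}

Let $\al_j'<\al_j$ and $\be_j'>\be_j$ be the half-lattice points whose distance from the band $[\al_j,\be_j]$ lies in $[1/N,2/N)$. Let $\Gamma_N$ consist of the boundaries of the rectangles
\[
\{\al_j'\le\Re z\le\be_j',\ |\Im z|\le1/N\},
\]
oriented clockwise. On $\Gamma_N$ we have $\de\ge\frac12$ and $d\ge1/N$.

Let $S$ be the set of lattice points of the saturated regions that lie outside the rectangles. We replace the part of $N\nu_0$ in the cell of each $y\in S$ by a unit mass at $y$. This multiplies $e^{Ng}$ by
\[
T(z)=\prod_{y\in S}e^{\vartheta(N(z-y))},\qquad
\vartheta(\zeta)=\log\zeta-\int_{-1/2}^{1/2}\log(\zeta-t)\,dt .
\]
Similar corrections are used in \cite{BKMM}. Since $\vartheta(\zeta)=O(\zeta^{-2})$ for $|\zeta|\ge1$, we have
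\begin{equation}\label{T1}
|T(z)|\asymp\de_S(z),\qquad T(z)=1+O\Big(\frac1{N\dist(z,S)}\Big),
\end{equation}
and $T(z)=1+O(z^{-2})$ at infinity. For $\Im\zeta>0$ we have $\sum_{k\in\Z}\vartheta(\zeta-k)=\log(1-e^{2\pi i\zeta})$, because both sides have derivative $\pi\cot\pi\zeta+i\pi$ and vanish at $i\infty$. So on compact subsets of a saturated region,
\begin{equation}\label{T2}
T_+(x)=(1-e^{2\pi iNx})\big(1+O(N^{-1})\big).
\end{equation}

Define the row vector
\begin{equation}\label{X}
X(z)=\big(A(z)/T(z),\,B(z)T(z)\big)\,\M(z)^{-1}.
\end{equation}
Its entries are linear combinations of the four functions
\begin{equation}\label{four}
AT^{-1}M_{k2},\qquad BTM_{k1}\qquad(k=1,2).
\end{equation}

\begin{lem}\label{poles}
Each function \eqref{four} is meromorphic in $\C$ outside the rectangles, with at most simple poles, located in $L_N$. The sum of the moduli of its residues tends to zero as $N\to\infty$.
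\end{lem}

\begin{proof}
On a void $(\be_j,\al_{j+1})$, the multiplicative jump of $Te^{Ng}$ is $e^{iN\Om_j}$. On the unbounded voids it is $1$. On a saturated interval $(\be_j',\al_{j+1}')$ it is
\[
e^{2\pi iN\phi(\al_{j+1}')}=e^{iN\Om_j}e^{-2\pi iN\al_{j+1}'}=-e^{iN\Om_j}.
\]
So the jump is always $e^{i\Om_{j,N}}$, and it cancels against \eqref{m1}.

At a lattice point $y$ of a void only $BT$ can have a pole, and its residue is $O(N^{-1}|u(y)|e^{N\Phi(y)/2})$. At $y\in S$ only $A/T$ can have a pole, and by \eqref{T1} its residue is $O(N^{-1}|u(y)|e^{-N\Phi(y)/2})$. By the Cauchy--Schwarz inequality, the square of the sum in the statement is at most
\[
\frac CN\sum_ye^{-N|\Phi(y)|}\big(1+d(y)^{-1/2}\big),
\]
where $y$ runs over the lattice points outside the rectangles. Write this as the integral over $\R\setminus E$ of a function that is constant on cells. By \eqref{in2}, the integrand is at most $C(1+d(x)^{-1/2})/(1+x^2)$. It tends to zero wherever $\Phi(x)\ne0$, which by (i) is almost everywhere.
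\end{proof}

Put $c_n=(N/h_n)^{1/2}$. Fix $N$ and let $z\to\infty$ with $\de(z)\ge\frac12$. Orthogonality gives $\mathcal C_n(z)\sim\sqrt{h_n}\,z^{-n-1}$, so
\begin{equation}\label{inf}
A(z)\sim c_nz^{n-N},\qquad B(z)\sim-\frac{z^{N-n-1}}{2\pi ic_n}.
\end{equation}
Thus the functions \eqref{four} have limits at infinity in this sense, and
\begin{equation}\label{Xinf}
X(\infty)=(c_N,0)\ \text{ if }n=N,\qquad X(\infty)=\Big(0,-\frac1{2\pi ic_{N-1}}\Big)\ \text{ if }n=N-1 .
\end{equation}

The next lemma removes the factor $D^\kappa$ from \eqref{ap}.

\begin{lem}\label{outer}
There are zero-free analytic functions $F_t$ on $\overline\C\setminus E$, defined for $t\ge1$ and independent of $N$, such that $|F_t|\le1$ and
\begin{equation}\label{FA}
|F_t(s)|\big(|A(s)|+|B(s)|\big)\le Ct^\kappa U(\Re s)\qquad(s\in\Gamma_N).
\end{equation}
As $t\to\infty$, we have $F_t\to1$ locally uniformly in $\overline\C\setminus E$, and $F_{t\pm}\to1$ in $L^2(E,d^{-1/2}dx)$.
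\end{lem}

\begin{proof}
For $s$ on the boundary of the $j$th rectangle, choose an interval $J\subset[\al_j,\be_j]$ of length $1/N$ nearest to $s$. The harmonic measure of $J$ at $s$ in $\overline\C\setminus[\al_j,\be_j]$ is at least an absolute constant $c_*>0$. On the horizontal sides this follows by comparison with a half-plane. It extends to the vertical sides by Harnack's inequality.

Let $F_{t,j}$ be the outer function in the simply connected domain $\overline\C\setminus[\al_j,\be_j]$ that is positive at infinity and has modulus $\min\{1,t/D\}^{\kappa/c_*}$ on both sides of the cut. It exists by Lemma \ref{logD}. Since $\log|F_{t,j}|$ is the Poisson integral of a nonpositive function,
\[
|F_{t,j}(s)|\le\big(t/\inf\nolimits_JD\big)^\kappa .
\]
Set $F_t=\prod_jF_{t,j}$. Then \eqref{FA} follows from \eqref{U} and \eqref{ap}, applied at a point $x\in J$ with $D(x)\le2\inf_JD$.

By dominated convergence, $F_{t,j}(\infty)\to1$. The mean of $|F_{t,j}-1|^2$ over the two sides of the cut, with respect to harmonic measure at infinity, is at most $2-2F_{t,j}(\infty)$. This gives both convergence statements.
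\end{proof}

Let $Y$ be $F_t$ times one of the functions \eqref{four}, or let $Y=F_tX$. Apply the residue theorem between $\Gamma_N$ and large circles centered at $0$ through half-lattice points. For non-real $z$ outside the rectangles we obtain
\begin{equation}\label{cauchy}
Y(z)=Y(\infty)+\sum_y\frac{r_y}{z-y}+\frac1{2\pi i}\int_{\Gamma_N}\frac{Y(s)\,ds}{s-z},\qquad\sum_y|r_y|\to0 .
\end{equation}

Call a sequence of values of $N$ {\it convergent} if, along it, the phases $\Om_{j,N}$ converge modulo $2\pi$ and $v_N$ converges weakly in $L^2(\R)$ to some function $a$. Every sequence has a convergent subsequence. In limiting formulae, $\M$ denotes the model solution with the limiting phases.

\begin{lem}\label{limit}
Fix $t$, and let $W$ be an entry of $\M$. The measures $F_tAT^{-1}W\,ds$ and $F_tBTW\,ds$ on $\Gamma_N$ have bounded total variation. Along a convergent sequence they converge weakly to the measures
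\[
\big(F_{t+}\,a\,W_+-F_{t-}\,\bar a\,W_-\big)dx\qquad\text{and}\qquad\big(F_{t+}\,\bar a\,W_++F_{t-}\,a\,W_-\big)dx
\]
on $E$, respectively.
\end{lem}

\begin{proof}
By \eqref{m2}, \eqref{T1} and \eqref{FA}, both densities are at most $Ct^\kappa U(\Re s)d(s)^{-1/4}$. The part of $\Gamma_N$ where $\Re s\notin E$ has length $O(1/N)$, so its variation is $O(N^{-1}N^{1/2}N^{1/4})=o(1)$. The part lying above and below a measurable set $E'\subset E$ has variation at most
\[
Ct^\kappa\Big(\int_{E'}d(x)^{-1/2}dx\Big)^{1/2}.
\]
This is finite for $E'=E$. For $E'=E\setminus G_\eta$ it tends to zero with $\eta$, uniformly in $N$.

It therefore suffices to consider the part over $G_\eta$. By dominated convergence, $(F_tT^{-1}W)(x\pm i/N)$ and $(F_tTW)(x\pm i/N)$ converge in $L^2(G_\eta)$ to $F_{t\pm}W_\pm$. By Proposition \ref{sampling} and the symmetries of $A$ and $B$,
\[
(A,B)(x+i/N)\to(a,\bar a),\qquad(A,B)(x-i/N)\to(\bar a,-a)
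\]
weakly in $L^2(G_\eta)$. The lemma follows.
\end{proof}

\begin{prop}\label{main}
For every $r>0$, as $N\to\infty$,
\begin{equation}\label{key}
\sup_{z\notin\R,\ \dist(z,E)\ge r}|\Im z|\,|X(z)-X(\infty)|=o\big(1+|X(\infty)|\big).
\end{equation}
\end{prop}

\begin{proof}
It is enough to argue along a convergent sequence. The weak limits obey the jump condition of the model RHP:
\[
(a,\bar a)=(\bar a,-a)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Hence $(a,\bar a)\M_+^{-1}=(\bar a,-a)\M_-^{-1}$. Call this vector $\Xi$; it satisfies $|\Xi|\le C|a|d^{-1/4}$. By Lemma \ref{limit}, the measure $F_tX\,ds$ converges weakly to $(F_{t+}-F_{t-})\Xi\,dx$. The variation of this limit is at most
\[
\epsilon(t):=C\|F_{t+}-F_{t-}\|_{L^2(E,\,d^{-1/2}dx)} .
\]
For $\dist(z,E)\ge r$, the functions $s\mapsto\Im z/(s-z)$ are equicontinuous near $E$ and bounded by $1$ on $E$. So \eqref{cauchy} gives
\[
\limsup_{N\to\infty}\ \sup_z|\Im z|\,\big|F_t(z)X(z)-F_t(\infty)X(\infty)\big|\le\epsilon(t).
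\]
Now write
\[
X(z)-X(\infty)=\frac{F_t(z)X(z)-F_t(\infty)X(\infty)}{F_t(z)}+\Big(\frac{F_t(\infty)}{F_t(z)}-1\Big)X(\infty),
\]
and let $t\to\infty$. By Lemma \ref{outer}, $\epsilon(t)\to0$. Also $F_t(z)\to1$ and $z(F_t(\infty)/F_t(z)-1)\to0$ uniformly for $\dist(z,E)\ge r$. This proves \eqref{key}.
\end{proof}

\section{Proof of Theorems \ref{coeff}--\ref{satreg}}\label{proofs}

\begin{proof}[Proof of Theorems \ref{coeff} and \ref{voids}]
Let $z\to i\infty$ in \eqref{key}, and use \eqref{inf} and \eqref{mu}. For $n=N$ take the second entry of $X$, which is $BTM_{11}-AT^{-1}M_{12}$. For $n=N-1$ take the first, which is $AT^{-1}M_{22}-BTM_{21}$. We obtain
\[
c_N\mu-\frac1{c_N}=o(1+c_N),\qquad c_{N-1}-\frac{\mu'}{c_{N-1}}=o\Big(1+\frac1{c_{N-1}}\Big).
\]
Since $\mu,\mu'\asymp1$, it follows that $c_N,c_{N-1}\asymp1$, and then that
\begin{equation}\label{c}
c_N^2\mu\to1,\qquad c_{N-1}^2/\mu'\to1 .
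\end{equation}
This is \eqref{r1}, and the formula for $\ga_N^2=h_N/h_{N-1}$ follows. In particular $X(\infty)$ is bounded, so the right side of \eqref{key} is $o(1)$.

To reach the real axis near a point $x_0$, we use a disk $\mathcal D$ with diameter $[x_1,x_2]$. Here $x_1,x_2$ are half-lattice points within $1/N$ of $x_0\mp r$, and $r>0$ is small and fixed. On $\partial\mathcal D$ we have $\de\ge\frac12$ and
\begin{equation}\label{circle}
|(z-x_1)(z-x_2)|=(x_2-x_1)|\Im z| .
\end{equation}
Let $x_0$ lie in a void. The function $A/T-[X(\infty)\M]_1$ becomes analytic in $\mathcal D$ once it is multiplied by a unimodular constant in the lower half of $\mathcal D$. By \eqref{key} and \eqref{circle}, its product with $(z-x_1)(z-x_2)$ is $o(1)$ on $\partial\mathcal D$. By the maximum principle, the function is $o(1)$ near $x_0$. Away from the real axis, \eqref{key} applies directly. Using \eqref{T1}, \eqref{Xinf} and \eqref{c}, we conclude that
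\begin{equation}\label{both}
P_Ne^{-Ng}=M_{11}+o(1),\qquad P_{N-1}e^{-Ng}=M_{21}/m_{21}+o(1)
\end{equation}
uniformly on compact subsets of $\C\setminus\supp\nu_0$. This proves Theorem \ref{voids}.

By \eqref{in4}, $b_{N-1}$ is the coefficient of $1/z$ in the expansion of $(zP_{N-1}-P_N)e^{-Ng}$ at infinity. Integrating \eqref{both} over a large circle completes the proof of \eqref{r2}.
\end{proof}

In the rest of this section $n=N$.

\begin{proof}[Proof of Theorem \ref{bands}(a)]
We argue along a convergent sequence, so that $c_N\to\mu^{-1/2}$ with the limiting value of $\mu$. Apply \eqref{cauchy} to $Y=F_tAT^{-1}M_{12}$, multiply by $z$, and let $z\to i\infty$. Then let $N\to\infty$. Lemma \ref{limit} and \eqref{sym} give
\[
F_t(\infty)\,\mu^{1/2}=\int_E\big(F_{t+}\,a\,\overline{M_{11+}}+F_{t-}\,\bar a\,M_{11+}\big)dx .
\]
Put $a_0=\mu^{-1/2}M_{11+}$ on $E$. Letting $t\to\infty$ and using \eqref{mu}, we get
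\begin{equation}\label{a0}
2\Re\int_E\bar a\,a_0\,dx=1=2\int_E|a_0|^2dx .
\end{equation}

Let $\psi$ be continuous, with compact support in the interior of $E$. We claim that
\begin{equation}\label{osc}
\frac1N\sum_y\psi(y)^2e^{2\pi iN\phi(y)}\to0 .
\end{equation}
For a fixed integer $m$, the left side equals $\int\psi^2s_{N,m}\,dx+o(1)$, where $s_{N,m}(x)$ is the mean of $e^{2\pi iN\phi(y)}$ over the $m$ lattice points of $[x,x+m/N)$. We have $|s_{N,m}|\le1$. Since $\phi'=-\rho$ a.e., summing a geometric progression gives
\[
\limsup_{N\to\infty}|s_{N,m}(x)|\le\frac1{m\sin\pi\rho(x)}\quad\text{for a.e. }x\in E .
\]
Letting $N\to\infty$ and then $m\to\infty$ proves \eqref{osc}.

Expanding the square, we now find
\[
\frac1N\sum_y\Big(u(y)-2\Re\big(e^{iN\pi\phi(y)}\psi(y)\big)\Big)^2\to1-4\Re\int\bar a\,\psi\,dx+2\int|\psi|^2dx .
\]
Choose $\psi$ equal to $a_0$ on $K$ and close to $a_0$ in $L^2(E)$. By \eqref{a0}, the right side is then as small as we wish. Since $u=c_NP_Ne^{-NV/2}$, the assertion follows.
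\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}(b)]
Fix $x_0\in K$ and a small disk $\mathcal D$ as above. For $z=x+i\tau$ put
\[
\tilde V(z)=V(x)+i\big(V(x+\tau)-V(x)\big).
\]
This is a $C^1$ extension of $V$ with $|\bar\partial\tilde V|\le C|\tau|^\theta$. For $\pm\tau>0$ let
\[
\Theta=e^{N(\tilde V-2g)},\qquad\varpi=e^{\pm2\pi iNz}.
\]
Then $|\Theta|=e^{-2N(L(z)-L(x))}$. The density $\rho$ is continuous at $x_0$, and $0<\rho(x_0)<1$. So for small $r$, property (2) of $g$ gives
\begin{equation}\label{decay}
|\Theta|\le e^{-2cN|\tau|},\qquad|\varpi/\Theta|\le e^{-2cN|\tau|}\qquad\text{in }\mathcal D .
\end{equation}
We remove the poles and open a lens as in \cite{BL}, using $\tilde V$ in place of an analytic continuation:
\[
\hat B=B\mp\frac{\varpi A}{\Theta(1-\varpi)},\qquad\hat A=A\mp\Theta\hat B,\qquad\hat X=(\hat A,\hat B)\M^{-1}\qquad(\pm\tau>0).
\]
Explicitly,
\[
\hat Be^{-Ng}=-\frac{\mathcal C_n}{2\pi i\sqrt N}\mp\sqrt Np_ne^{-N\tilde V}\frac{\varpi}{1-\varpi}.
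\]
The poles of the two terms cancel. As $\tilde V$ is complex differentiable at real points, $\hat B$ is continuous up to the real axis from each side. Moreover,
\[
\hat B_+e^{-Ng_+}-\hat B_-e^{-Ng_-}=\sqrt Np_ne^{-N(g_++g_-)} .
\]
Multiplying this by $e^{Ng_+}$ gives $\hat B_+=\hat A_-$, and multiplying it by $e^{Ng_-}$ gives $\hat A_+=-\hat B_-$. Hence $\hat X$ is continuous on $\overline{\mathcal D}$.

Off the real axis,
\[
\bar\partial\hat B=\pm N\bar\partial\tilde V\frac{\varpi A}{\Theta(1-\varpi)},\qquad
\bar\partial\hat A=\mp\Theta\big(N\bar\partial\tilde V\,\hat B+\bar\partial\hat B\big).
\]
We also have $|A|\le|\hat A|+|\hat B|$ and $|1-\varpi|\ge c\min\{1,N|\tau|\}$. Therefore
\[
|\bar\partial\hat X|\le C\,W_N|\hat X|,\qquad W_N=|\tau|^{\theta-1}e^{-cN|\tau|}.
\]
The integral of $1/|s-z|$ over a horizontal chord of $\mathcal D$ is $O(1+|\log|\Im(s-z)||)$. In addition, $W_N\to0$ in $L^p(d\tau)$ for some $p>1$. By H\"older's inequality,
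\begin{equation}\label{small}
\sup_{z\in\mathcal D}\iint_{\mathcal D}\frac{W_N(s)}{|s-z|}\,d^2s\to0 .
\end{equation}

Let $H=(z-x_1)(z-x_2)(\hat X-X(\infty))$. We claim that $H\to0$ uniformly on $\partial\mathcal D$. Away from the real axis this follows from \eqref{key}, \eqref{T1} and \eqref{decay}. By \eqref{circle}, and because $|1-\varpi|\ge c$ on $\partial\mathcal D$, it remains to check that
\[
|A|+|B|\le C|\tau|^{-1/2}\qquad\text{on }\partial\mathcal D .
\]
The function $D$ is bounded near $x_0$, so for $|\tau|\le2/N$ this follows from \eqref{ap} and \eqref{U}. For the same reason, $|F_1|$ is bounded below on $\mathcal D$. For $|\tau|>2/N$ the bound then follows from \eqref{cauchy} with $t=1$, using \eqref{FA} and the Cauchy--Schwarz inequality.

The function $H(z)+\frac1\pi\iint_{\mathcal D}\bar\partial H(s)(s-z)^{-1}d^2s$ is continuous on $\overline{\mathcal D}$ and analytic off the real axis. Hence it is analytic in $\mathcal D$. Since $|\bar\partial H|\le CW_N(1+|H|)$, the maximum principle and \eqref{small} give
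\[
\sup_{\mathcal D}|H|\le o(1)+o(1)\sup_{\mathcal D}|H| .
\]
Thus $\hat X=(c_N,0)+o(1)$ near $x_0$. Consequently, by \eqref{sym},
\[
A_+=\hat A_++\Theta_+\hat B_+=c_N\big(M_{11+}+e^{-2\pi iN\phi}\,\overline{M_{11+}}\big)+o(1).
\]
Since $P_N=c_N^{-1}A_+e^{NV/2+iN\pi\phi}$, this is the assertion near $x_0$. Finitely many such neighborhoods cover $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{satreg}]
Take a disk $\mathcal D$ around $x_0\in K$ with $\Phi\ge c$ on its diameter. After multiplication by a unimodular constant in the lower half, $A/T-c_NM_{11}$ is meromorphic in $\mathcal D$. By the proof of Lemma \ref{poles}, the sum of its principal parts is $O(e^{-\ep N})/\de(z)$ for some $\ep>0$. Subtract this sum and apply the maximum principle as in the case of a void. By \eqref{T1}, near $x_0$ we get
\[
A_+=T_+\big(c_NM_{11+}+o(1)\big)+O(e^{-\ep N}).
\]
Now use \eqref{T2} and $g_+=L+i\Om_j/2-i\pi x$ to obtain
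\[
P_N(x)=e^{NL(x)}\Big[-2i\sin(N\pi x)\big(e^{iN\Om_j/2}M_{11+}(x)+o(1)\big)+O(e^{-\ep N})\Big].
\]
Taking real parts finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

\begin{proof}[Proof of (a)]
We build a density for which $N\nu_0$ has many narrow peaks of mass $\frac34$, along a sequence of values of $N$. The polynomial $P_N$ has too few zeros to place one near each peak, and this forces $h_N$ to be large.

{\it Construction.} Fix $\rho_0\in C^\infty(\R)$ supported on $E=[-2,2]$, with $\rho_0\le1$ and $\int\rho_0\,dx>3$. We require that $\rho_0>0$ on $(-2,2)\setminus\{0\}$, and that $\rho_0(x)=\exp(-|x-x_0|^{-1/4})$ on $E$ near each of the points $x_0=0,\pm2$. Then $\log\rho_0$ is integrable against $|R|^{-1/2}dx$. Fix a smooth function $0\le\chi\le1$ supported in $[\frac12,5]$ and equal to $1$ on $[1,4]$. Fix also a smooth probability density $\varphi$ supported in $[-\frac12,\frac12]$.

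For a rapidly increasing sequence of large integers $m_k$, put
\[
\de_k=\frac k{\log m_k},\qquad\ell_k=\frac{\de_k}{m_k},\qquad N_k=m_k^{15k},\qquad\chi_k(x)=\chi(x/\de_k).
\]
Since $\Psi(t)=o(t)$, we can choose the $m_k$ so that $\de_1<\frac15$, $\de_{k+1}<\de_k/10$, and
\begin{equation}\label{par}
\de_k\Psi(\log4N_k)\le2^{-k},\qquad\de_k^{-4}\log N_k\le m_k/k .
\end{equation}
Divide $I_k=[2\de_k,3\de_k]$ into $m_k$ intervals of length $\ell_k$, with centers $t_{k,i}$. Set
\[
\rho(x)=\lambda_0\rho_0(x)\Big(1-\sum_k\chi_k(x)\Big)
+\sum_k\frac1{N_k}\bigg(\chi_k(x)+\frac34\sum_{i=1}^{m_k}\ell_k^{-7}\varphi\Big(\frac{x-t_{k,i}}{\ell_k^7}\Big)\bigg).
\]
As $\ell_k\ge m_k^{-2}$, the $r$th derivative of the $k$th term of the last sum is at most $C_r/m_k$ when $k>r$. So if the $m_k$ are large, that sum is at most $\frac14$. There is then $\lambda_0\in(0,\frac12)$ with $\int\rho\,dx=1$, and $\rho\le\frac34$. All derivatives of $\rho$ tend to zero at $0$ and at $\pm2$, so $\rho\in C^\infty(\R)$.

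On $\supp\chi_k$ we have $\rho\ge\min\{\lambda_0\rho_0,1/N_k\}$, and off these sets $\rho=\lambda_0\rho_0$. By \eqref{par}, the integral in the statement is finite. Let $V=2L+V_1$, where $V_1\in C^\infty(\R)$ vanishes on $E$, is positive off $E$, and equals $x^2$ for large $|x|$. Then $V\in C^\infty(\R)$. By \eqref{eq2}, $\rho$ is its equilibrium density, $l=0$, and (i) holds.

{\it Consequences of a bound on $h_N$.} Suppose that $h_N\le CN$ for all $N$. Take $n=N=N_k$ with $k$ large, and drop the index $k$ from $\de_k,\ell_k,m_k,I_k$. The function $A$ is analytic in $\overline\C\setminus E$, and $A(\infty)=c_N\ge c$. Since $D_{1-\rho}\le4$, Proposition \ref{apriori} gives $|A|\le CU$ on $E$. Therefore
\begin{equation}\label{ce1}
\int_E|A|^2dx\le C,\qquad |A|\le C\sqrt N\ \text{ in }\C .
\end{equation}
The function $\log|A(\zeta+1/\zeta)|$ is subharmonic in the unit disk, and it is at least $\log c$ at $\zeta=0$. Apply the sub-mean value inequality on the circle and on the disk, and bound the positive part of $\log|A|$ by \eqref{ce1}. This gives
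\begin{equation}\label{ce2}
\int_E\log^-|A|\,dx\le C,\qquad\iint_{|z|<1}\big|\log|A|\big|\,d^2z\le C\log N .
\end{equation}
We will contradict the first inequality.

{\it Counting zeros.} We have $\Delta\log|A|=2\pi\varsigma$, where $\varsigma$ is the counting measure of the zeros of $P_N$ minus $N\nu_0$. These zeros are real. Let $0\le\psi\le1$ be a smooth cutoff on $\C$ at scale $\de$, equal to $1$ for $|z-\frac52\de|\le\de$ and supported in $|z-\frac52\de|<\frac32\de$. Then
\[
\int\psi\,d\varsigma=\frac1{2\pi}\iint\log|A|\,\Delta\psi\,d^2z=O(\de^{-2}\log N)=o(m).
\]
So $P_N$ has at most $\frac34m+o(m)$ zeros in $I$. At least $m/5$ of the $m$ subintervals of $I$ therefore have no zero in their interior.

For $x\in I$, Green's formula gives
\begin{equation}\label{ce3}
\log|A(x)|=\int\psi(s)\log|x-s|\,d\varsigma(s)+H(x),
\end{equation}
where
\[
H(x)=-\frac1{2\pi}\iint\log|A(s)|\,\big(2\nabla\psi\cdot\nabla_s\log|x-s|+\log|x-s|\,\Delta\psi\big)\,d^2s .
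\]
By \eqref{ce2} and \eqref{par}, $|H''|\le C\de^{-4}\log N\le C\ell^{-2}$ on $I$.

{\it Subintervals without zeros.} Let $J$ be such a subinterval, with center $t$, and let $J'$ be the concentric interval of length $\ell^7$. Write $[f]_J$ for the mean of $f$ over $J$. The zeros of $P_N$ contribute to \eqref{ce3} a function that is concave on $J$. Its mean over $J$ is at most its mean over $J'$. The two means of $H$ differ by $O(1)$. Hence
\[
[\log|A|]_J\le[\log|A|]_{J'}+N\int\psi(s)\,\mathcal K(s)\,d\nu_0(s)+C,
\]
where $\mathcal K(s)=[\log|\cdot-s|]_{J'}-[\log|\cdot-s|]_J$. We have $\mathcal K(s)\le C\min\{1,\ell^2/(s-t)^2\}$ for all real $s$, and $\mathcal K(s)\le6\log\ell+C$ for $s\in J'$.

On $\supp\psi$, the measure $N\nu_0$ is the Lebesgue measure plus the $m$ peaks of mass $\frac34$. The peak in $J'$ contributes at most $\frac92\log\ell+C$ to the integral, and everything else contributes at most $C$. By \eqref{ce1} and Jensen's inequality, $[\log|A|]_{J'}\le-\frac72\log\ell+C$. Thus $[\log|A|]_J\le\log\ell+C$. Summing over these subintervals, we get
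\[
\int_I\log^-|A|\,dx\ge\frac\de5\Big(\log\frac1\ell-C\Big)\ge\frac k5-C .
\]
For large $k$ this contradicts \eqref{ce2}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $V^0=x^2/2$, and mark the associated quantities with the superscript $0$. Its equilibrium measure is the semicircle law on $[-2,2]$, which is regular. By \cite[Theorem 4.1]{BL},
\[
h_N^0=2\pi Ne^{Nl}\big(1+O(N^{-1})\big).
\]
Put $r_N=\ep_N^{1/2}+N^{-1/2}$. Since $r_N\to0$, there is a smooth function $0\le\psi\le1$ that equals $1$ outside $(3,5)$, vanishes only at $4$, and satisfies $\psi\le1/N$ on $[4,4+r_N]$ for all large $N$.

Let $V=V^0+(1-\psi)\Phi^0$. This potential is smooth, and $V\le V^0$. It has the same $\nu_0$ and $l$ as $V^0$, with $\Phi=\psi\Phi^0$, so it is of Szeg\H{o} class. On $[4,5]$ we have
\[
M_{11}(x)=\frac12\Big[\Big(\frac{x+2}{x-2}\Big)^{1/4}+\Big(\frac{x-2}{x+2}\Big)^{1/4}\Big]\ge1 .
\]
The number $h_N^0$ is the minimum of $\sum P^2w_N^0$ over monic polynomials $P$ of degree $N$. Together with Theorem \ref{voids}, this gives
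\[
h_N-h_N^0\ge\sum_yP_N(y)^2\big(w_N(y)-w_N^0(y)\big)
\ge\frac{e^{Nl}}2\sum_{y\in[4,4+r_N]}\big(e^{N\Phi(y)}-e^{N\Phi^0(y)}\big)\ge cNr_Ne^{Nl}.
\]
Since $\ep_N+N^{-1}=o(r_N)$, the assertion follows.
\end{proof}

\end{document}
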